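\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Fragmented optimal habitats in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Neumann eigenvalue problem with a weight that equals $1$ on a favorable region and $-\beta$ elsewhere, and choose the favorable region of given volume that minimizes the positive principal eigenvalue. We prove that convexity of the domain places no bound on the number of components of this region. For every $k$, every sufficiently small $\beta$ and every dimension $d\ge k+(1+1/\beta)^3$, there is a convex domain in $\R^d$ and an interval of volumes for which each optimal region splits into $k$ separated parts of almost equal volume. For every sufficiently large $\beta$ the same happens to the hostile region. The domain can be a polytope, or smooth and strictly convex.
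\end{abstract}

\maketitle

\section{\bf Introduction}

A species diffusing in a closed environment $\Omega$, with growth rate $1$ on a favorable region $E$ and $-\beta$ on the rest, survives exactly when its diffusion rate is below $1/\lambda(E)$. Here $\lambda(E)$ is the positive principal eigenvalue of the sign-changing problem
\begin{equation}\label{Neumann}
\begin{cases}
-\Delta u=\lambda\,(\chi_E-\beta\chi_{\Omega\setminus E})\,u & \text{on } \Omega,\\
\hspace{2.5mm}\partial_n u=0 & \text{on } \partial\Omega.
\end{cases}
\end{equation}
The best habitat of a given size is therefore the set $E$ that minimizes $\lambda(E)$. A basic question is whether this set comes in one piece. The known results suggest that it does, at least when $\Omega$ is convex and so has no necks or separate chambers.

In this paper we show that it need not. In convex domains of high dimension the optimal habitat can have as many components as we like. The statement concerns all global minimizers, and it holds on an interval of volumes.

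The proof passes to a singular limit in which the eigenvalue tends to zero and $\Omega$ collapses onto a simplex carrying an almost exponential density. Each long edge of the simplex is an efficient place for a habitat. When the edges meet at slightly obtuse angles, using all of them is better than using only some.

Section \ref{sec:MR} states the results. Sections \ref{sec:Prelim} and \ref{sec:Energy} analyze the limiting problem, and Section \ref{sec:Proofs} returns to (\ref{Neumann}).

\subsection*{Motivation}
For (\ref{Neumann}) the question is a precise form of an old one in conservation: should a fixed amount of protected land form one large reserve or several small ones? The model is usually read as favoring a single reserve. Geometry points the same way. Sternberg and Zumbrun \cite{SZ} proved that in a strictly convex domain of any dimension, a set of least relative perimeter for its volume has connected relative boundary. Our theorem shows that this principle has no counterpart for the principal eigenvalue.

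\subsection*{Literature}
The design problem goes back to Cantrell and Cosner \cite{CC1,CC2}. Lou and Yanagida \cite{LY} proved existence of optimizers and showed that on an interval the optimal set is a subinterval containing an endpoint. In boxes, rearrangement makes the optimal weight monotone in each variable, so the optimal set is connected; see Berestycki, Hamel and Roques \cite{BHR} and Lamboley, Laurain, Nadin and Privat \cite{LLNP}. Numerical studies appear in \cite{KLY,RH}.

Results for general domains have come from singular limits. Kielty \cite{Kie} and Mazzoleni, Pellacci and Verzini \cite{MPV1} showed that the hostile region turns into a Dirichlet obstacle as $\beta\to\infty$. For fixed $\beta$ and a fixed smooth domain, the optimal set is connected when its volume is small \cite{MPV2}, and its shape and location were then determined by Ferreri, Mazzoleni, Pellacci and Verzini \cite{FMPV}. Fragmentation is known to be optimal for a different objective, the total population size \cite{MRB}. We know of no earlier disconnected minimizer of $\lambda$ in a convex domain.

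Two ideas in our proof come from elsewhere. Realizing a log-concave density as the projection of a convex body of high dimension is classical, and de Dios Pont \cite{dDP} used it to disprove the hot spots conjecture for convex sets. The quadratic energy in our limiting problem also governs the large diffusion expansion of Mazari, Nadin and Privat \cite{MNP}.

\section{\bf Main Results}\label{sec:MR}

\subsection*{Existence of optimal sets}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $\beta>0$, and put $\delta_\beta=\beta/(1+\beta)$. If $|E|=\delta|\Omega|$ with $0<\delta<\delta_\beta$, then the weight $m_E=\chi_E-\beta\chi_{\Omega\setminus E}$ has negative mean and
\[
\lambda(E)=\min\Big\{\frac{\int_\Omega|\nabla u|^2}{\int_\Omega m_Eu^2}: u\in H^1(\Omega),\ \int_\Omega m_Eu^2>0\Big\}>0.
\]
Call $E$ \emph{optimal} if it minimizes $\lambda$ among sets of volume $\delta|\Omega|$.

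\begin{theorem}[Existence; \cite{LY}, see also \cite{MPV1}]\label{thm:Exist}
Optimal sets exist. Up to a null set, each one is a superlevel set of its positive eigenfunction.
\end{theorem}

\subsection*{Fragmentation of optimal sets}
For $\beta\ne1$ define
\[
\theta=\frac{\min\{\beta,1\}}{1+\beta},\qquad
A(E)=\begin{cases}E&\text{if }\beta<1,\\ \Omega\setminus E&\text{if }\beta>1.\end{cases}
\]
Thus $A(E)$ occupies about a fraction $\theta$ of $\Omega$ when $\delta$ is near $\delta_\beta$.

\begin{theorem}[Fragmentation in convex domains]\label{thm:Main}
For every integer $k\ge2$ and every $\gamma>0$ there is a $\theta_0>0$ with the following property. Suppose $\theta<\theta_0$ and $d\ge k+\theta^{-3}$. Then there are a bounded convex domain $\Omega\subset\R^d$, open subsets $\Omega_1,\dots,\Omega_k$ with pairwise disjoint closures, and a number $\delta_0<\delta_\beta$, such that for each $\delta\in(\delta_0,\delta_\beta)$ and each optimal set $E$:
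\begin{enumerate}
\item[(i)] $A(E)\subset\Omega_1\cup\dots\cup\Omega_k$ up to a null set;
\item[(ii)] $\big|\,|A(E)\cap\Omega_j|/|A(E)|-1/k\,\big|<\gamma$ for $j=1,\dots,k$.
\end{enumerate}
The domain can be chosen to be a polytope, or to be smooth and strictly convex.
\end{theorem}

Taking $\gamma<1/k$, we see that the favorable region has at least $k$ components when $\beta$ is small, and the hostile region has at least $k$ components when $\beta$ is large.

\subsection*{The limiting problem}
Fix $k\ge2$, a small $\theta>0$ and an integer $N\ge\theta^{-3}$. Set
\[
a=\log(1/\theta),\qquad \eta=a^{-1/4},\qquad L=(2+\eta)a.
\]
Choose unit vectors $e_1,\dots,e_k\in\R^k$ with $e_j\cdot e_l=-\eta$ for $j\ne l$. Write points of $\R^k$ as $X=\sum_j x_je_j$, and define
\[
V=\sum_jx_j,\qquad s_j=X\cdot e_j=x_j-\eta\sum_{l\ne j}x_l .
\]
Gradients and lengths are always Euclidean. Let $Q$ be the cone $\{x_1,\dots,x_k>0\}$, let $D$ be the simplex $Q\cap\{V<L\}$, and let
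\[
K=\{(X,z)\in D\times\R^N: \max_i|z_i|<1-V(X)/N\}.
\]
This is a convex polytope. Its normalized volume projects to the probability measure $\mu$ on $D$ with density proportional to $(1-V/N)^N$.

Call $f$ \emph{admissible} if $0\le f\le1$ and $\int f\,d\mu=\theta$. Its \emph{potential} is the function $v\in H^1(D)$ with $\int v\,d\mu=0$ and
\begin{equation}\label{eq:Pot}
\int\nabla v\cdot\nabla\varphi\,d\mu=\int(f-\theta)\varphi\,d\mu\quad\text{for all }\varphi\in H^1(D).
\end{equation}
Its \emph{energy} is
\begin{equation}\label{eq:En}
\En(f)=\int fv\,d\mu=\int|\nabla v|^2d\mu=\max_{u\in H^1(D)}\int\big(2(f-\theta)u-|\nabla u|^2\big)\,d\mu .
\end{equation}
The limiting problem is to maximize $\En$. Since $\En$ is weak* continuous, the maximum $\En_*$ is attained. Since $\En$ is strictly convex, every maximizer is an extreme point of the admissible class, hence a characteristic function $\chi_A$.

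\begin{theorem}[Maximizers of the limiting problem]\label{thm:Limit}
There is a constant $C_0=C_0(k)$ such that the following hold for small $\theta$, with $a_1=a-C_0\sqrt a$. If $\chi_A$ is a maximizer and $v$ is its potential, then:
\begin{enumerate}
\item[(i)] $v\ge3/4$ a.e.\ on $A$, and $v\le1/2$ on $\{\max_js_j\le a_1\}$;
\item[(ii)] $\mu(A\cap\{s_j>a_1\})=\theta/k+O(\eta^{1/2}\theta)$ for each $j$;
\item[(iii)] $\En_*=2\theta-2a\theta^2+(1-1/k)\theta^2/\eta+O(\theta^2)$.
\end{enumerate}
The implied constants depend only on $k$.
\end{theorem}

\subsection*{Discussion}
1. Placing masses $\theta_1,\dots,\theta_k$ in the caps $\{s_j>a_1\}$ gives energy at best
\[
2\theta-2a\theta^2+\frac1\eta\sum_{j\ne l}\theta_j\theta_l+O(\theta^2).
\]
The first two terms see only the total mass, and the third rewards splitting it. The reward is large because the edges are almost orthogonal. If they were exactly orthogonal, the caps would overlap in a set of mass about $\theta^2$. The obtuse angle moves the overlap so far out that cutting it off at $V=L$ costs only $o(\theta^2)$.

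2. The domain in Theorem \ref{thm:Main} depends on $\beta$, and the volume is near the value at which the principal eigenvalue passes through zero. This transition is the one that the large negative weight analysis in \cite{Kie} must stay away from. There is no conflict with the connectedness result of \cite{MPV2}, where the volume tends to zero on a fixed domain.

3. Let $\lambda_*$ be the optimal eigenvalue. The lowest Neumann eigenvalue of $-\Delta-\lambda_*m_E$ is nonnegative for all $E$ of the given volume, and it vanishes exactly when $E$ is optimal. Thus Theorem \ref{thm:Main} also gives fragmented minimizers for the lowest eigenvalue of $-\Delta-\alpha\chi_E$, with $\alpha=(1+\beta)\lambda_*$.

4. Our examples have very large dimension, and we do not compute $\theta_0$. We do not decide whether optimal sets are connected in convex plane domains, or in convex domains when $\beta$ is of order one. The theorem shows that a proof in those cases must use more than convexity.

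\section{\bf Preliminary Lemmas}\label{sec:Prelim}

In this section and the next, $\theta$ is small in terms of $k$. The letter $C$ and the constants in $O(\cdot)$ depend only on $k$, and $o(\cdot)$ refers to $\theta\to0$.

\subsection*{Geometry of the cone}
On $\overline Q$ we have $\nabla V\cdot e_j=1$, $s_j\le x_j$, and
\begin{equation}\label{eq:Geom}
|X|\le V=\nabla V\cdot X\le C|X|,\qquad \max_js_j\ge\frac{|X|}{2k},\qquad s_j+s_l\le(1-\eta)V\quad(j\ne l).
\end{equation}
In particular
\begin{equation}\label{eq:Sep}
s_j+s_l\le2a-a^{3/4}\quad\text{on }\overline D\quad(j\ne l).
\end{equation}

Let $d\mu_0=e^{-V}dx_1\cdots dx_k$ on $Q$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(Q,\mu_0)$. Since $N\ge\theta^{-3}$ and $e^{-L}=\theta^2e^{-a^{3/4}}$,
\begin{equation}\label{eq:Trunc}
d\mu=(1+O(\theta^2))\,d\mu_0\ \text{ on } D,\qquad \int_{\{V>L-2\}}V^p\,d\mu_0=o(\theta^2)\ \text{ for each fixed }p.
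\end{equation}

For a fixed $j$ we use the coordinates $s=s_j$ and $y=(x_l)_{l\ne j}$. The vector
\[
Y_j=X-s_je_j=\sum_{l\ne j}x_l(e_l+\eta e_j)
\]
is orthogonal to $e_j$, and
\begin{equation}\label{eq:Y}
\nabla V\cdot Y_j=V-s_j=(1+\eta)\sum_{l\ne j}x_l\ge|Y_j|.
\end{equation}
Let $\pi$ be the product of $k-1$ exponential distributions of rate $1+\eta$. Then
\begin{equation}\label{eq:Cyl}
d\mu_0=c\,e^{-s}\,ds\,d\pi(y)\quad\text{on }\Big\{s>-\eta\sum_{l\ne j}x_l\Big\},\qquad c=(1+\eta)^{1-k}.
\end{equation}
Let $\sigma_j$ be the probability measure $\pi$ placed on the face $\{x_j=0\}$. For $j\neq l$, direct integration gives
\begin{equation}\label{eq:Ints}
\int e^{s_j+s_l}d\mu_0=\frac{1+O(\eta)}{\eta^2},\qquad \int e^{s_l}d\sigma_j=\frac{1+O(\eta)}{\eta},\qquad \int_{\{V>a/2\}}e^{-\eta V}dx\le e^{-\eta a/3}.
\end{equation}
The first two integrands, with their densities, are at most $Ce^{-\eta V}$. Hence those two formulas remain true when the integrals are restricted to $\{V<a/2\}$.

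\subsection*{Elliptic estimates}
The operators associated with $\mu$ and $\mu_0$ are
\[
\LL=\Delta-(1-V/N)^{-1}\nabla V\cdot\nabla,\qquad \LL_0=\Delta-\nabla V\cdot\nabla .
\]
We say $-\LL w\le f$ \emph{weakly} on a relatively open subset of $\overline D$ if $\int\nabla w\cdot\nabla\varphi\,d\mu\le\int f\varphi\,d\mu$ for all nonnegative $\varphi\in H^1(D)$ supported there. For a $C^{1,1}$ function this follows from the pointwise inequality together with $\partial_nw\le0$ on $\partial D$. We use the same language for the reverse inequality and for $\LL_0$ on $\overline Q$.

We need three standard facts. They follow from \cite[Theorems 8.17, 8.18, 8.22]{GT} after flattening the boundary by a bi-Lipschitz map and reflecting.
\begin{enumerate}
\item[(E1)] If $-\LL w\le f$ weakly, then for concentric balls of radii $1$ and $2$,
\[
\sup_{B_1\cap D}w\le C\big(\|w_+\|_{L^2(B_2\cap D,dx)}+\|f\|_{L^k(B_2\cap D,dx)}\big).
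\]
The same holds for $\LL_0$ on $Q$.
\item[(E2)] Potentials are continuous on $\overline D$.
\item[(E3)] A continuous $w\ge0$ with $-\LL w\ge0$ weakly near a point of $\overline D$ where $w=0$ vanishes identically near that point.
\end{enumerate}

The function $|X|$ has zero normal derivative on the faces of $Q$ and positive normal derivative on the face $\{V=L\}$. So (\ref{eq:Geom}) gives
\begin{equation}\label{eq:Radial}
-\LL|X|\ge1-\frac{k-1}{|X|}\quad\text{weakly on }\overline D\setminus\{0\}.
\end{equation}

\begin{lemma}[A priori bounds]\label{lem:Apriori}
The potential of an admissible $f$ satisfies $|v|\le Ca$ and $|v|\le Ca^2e^{(V-a)/k}$ on $\overline D$.
\end{lemma}

\begin{proof}
The Poincar\'e constant of a convex domain is at most its squared diameter divided by $\pi^2$ \cite{PW,Beb}. Apply this to functions of $X$ on $\{(X,\epsilon z):(X,z)\in K\}$, with $\epsilon$ small. It follows that $\mu$ has Poincar\'e constant at most $Ca^2$. Since $\int(f-\theta)^2d\mu\le\theta$, we get $\|v\|_{L^2(\mu)}\le Ca^2\theta^{1/2}$. As $|f-\theta|\le1$, estimate (E1) yields
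\[
|v|\le Ca^2\big((\theta e^V)^{1/2}+(\theta e^V)^{1/k}\big).
\]
This proves the second bound where $V\le a$, and it shows $|v|\le1$ where $|X|\le2k$. By (\ref{eq:Radial}) and the weak maximum principle on $\{|X|>2k\}$, we have $|v|\le1+2|X|\le Ca$. This also gives the second bound where $V>a$.
\end{proof}

\section{\bf Energy and Localization Lemmas}\label{sec:Energy}

\subsection*{A competitor using every edge}

\begin{lemma}[Lower bound]\label{lem:Lower}
$\En_*\ge2\theta-2a\theta^2+(1-1/k)\theta^2/\eta-C\theta^2$.
\end{lemma}

\begin{proof}
Define $b$ by $ce^{-b}=\theta/k$, so that $a\le b\le a+C$. By (\ref{eq:Cyl}), the set $H_j=Q\cap\{s_j>b\}$ has $\mu_0$-measure $\theta/k$. Let
\[
g(s)=\begin{cases}e^{s-b}&\text{if }s\le b,\\1+s-b&\text{if }s\ge b,\end{cases}\qquad u=\sum_jg(s_j).
\]
We have $ce^{-s}g'(s)=\min\{\theta/k,ce^{-s}\}$. Integration by parts in $s$ therefore gives
\[
\int_{H_j}u\,d\mu_0=\langle\nabla g(s_j),\nabla u\rangle+\frac\theta k\int u\,d\sigma_j .
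\]
Hence the quantity $J=2\sum_j\int_{H_j}u\,d\mu_0-2\theta\int u\,d\mu_0-\|\nabla u\|^2$ equals
\[
J=\|\nabla u\|^2+\frac{2\theta}k\sum_j\int u\,d\sigma_j-2\theta\int u\,d\mu_0 .
\]
From (\ref{eq:Cyl}),
\[
\|\nabla g(s_j)\|^2=\frac{2\theta}k+O(\theta^2),\qquad \int g(s_j)\,d\mu_0=\frac{\theta a}k+O(\theta).
\]
For $j\ne l$, use $0<g'(s)\le e^{s-b}$, $e_j\cdot e_l=-\eta$ and (\ref{eq:Ints}) to obtain
\[
\langle\nabla g(s_j),\nabla g(s_l)\rangle\ge-\frac{\theta^2}{k^2\eta}-C\theta^2,\qquad \int g(s_l)\,d\sigma_j\ge\frac{\theta}{k\eta}-C\theta .
\]
Also $\int g(s_j)\,d\sigma_j\ge0$. Summing over the $k(k-1)$ ordered pairs, we find
\[
J\ge2\theta-2a\theta^2+(1-1/k)\theta^2/\eta-C\theta^2 .
\]

The sets $H_j\cap D$ are disjoint by (\ref{eq:Sep}). By (\ref{eq:Trunc}), their union can be given $\mu$-measure exactly $\theta$ by altering it on a set of measure $o(\theta^2/a)$. Insert this set and $u$ in (\ref{eq:En}). Since $0\le u\le C(1+V)$ and $|\nabla u|\le C$, (\ref{eq:Trunc}) shows that the result is $J+o(\theta^2)$.
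\end{proof}

\subsection*{Localization of maximizers}
Let $\chi_A$ be a maximizer with potential $v$. Convexity of $\En$ shows that $\chi_A$ also maximizes $f\mapsto\int fv\,d\mu$ among admissible $f$. So there is a level $\kappa$ with
\begin{equation}\label{eq:Level}
\{v>\kappa\}\subset A\subset\{v\ge\kappa\}\quad\text{up to null sets.}
\end{equation}

\begin{lemma}[Level Lemma]\label{lem:Level}
$\kappa\ge1-C/a$.
\end{lemma}

\begin{proof}
Let $\kappa'=\max\{\kappa,1/2\}$ and $w=(v-\kappa')_+$. Then $w$ vanishes outside $A$, and (\ref{eq:Pot}) gives $\int|\nabla w|^2d\mu\le\int w\,d\mu$. By Lemma \ref{lem:Apriori}, $w$ vanishes where $V\le a/2$, so $|X|\ge a/C$ on its support. Testing (\ref{eq:Radial}) with $w$ gives
\[
(1-C/a)\int w\,d\mu\le\int|\nabla w|\,d\mu\le\theta^{1/2}\Big(\int w\,d\mu\Big)^{1/2}.
\]
Thus $\int w\,d\mu\le(1+C/a)\theta$. By Lemma \ref{lem:Lower},
\[
2\theta-2a\theta^2\le\En_*=\int_Av\,d\mu\le\kappa'\theta+(1+C/a)\theta .
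\]
Hence $\kappa'\ge1-C/a>1/2$, and so $\kappa=\kappa'$.
\end{proof}

Energy bounds alone cannot disconnect $A$, because a bridge between two caps could have mass far below $\theta^2$. The next lemma rules out such bridges with a sliding barrier.

\begin{lemma}[Localization Lemma]\label{lem:Local}
There is a $C_0=C_0(k)$ such that $v\le1/2$ on $\overline D\cap\{\max_js_j\le a-C_0\sqrt a\}$.
\end{lemma}

\begin{proof}
Put $R=\sqrt a$ and $\phi=C_1/R$, where $C_1=C_1(k)$ is chosen below.

\medskip
\textbf{Step 1: a function with large drift.} Define
\[
\ell_j=s_j\cos\phi+|Y_j|\sin\phi .
\]
Where $|Y_j|\ge R$ we have $|\nabla\ell_j|=1$. There (\ref{eq:Y}) also gives $\nabla V\cdot\nabla\ell_j\ge\cos\phi+\sin\phi$, and so
\[
-\LL\ell_j\ge\cos\phi+\Big(1-\frac{k-2}R\Big)\sin\phi\ge1+\frac\phi2 .
\]
Fix a smooth even probability density $\psi$ supported in $[-1,1]$, and form the regularized maximum
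\[
M(t)=\int\max_j(t_j+R\xi_j)\prod_j\psi(\xi_j)\,d\xi,\qquad t\in\R^k .
\]
It is smooth, with $\max_jt_j\le M(t)\le\max_jt_j+R$ and $|D^2M|\le C/R$. Its first derivatives are nonnegative and sum to $1$, and $\partial_lM=0$ when $t_l<\max_jt_j-2R$.

Let $h=M(\ell_1,\dots,\ell_k)$, and let $Z$ be the set of points of $\overline D$ where $|X|\le10kR$ or $\min_j|Y_j|\le R$. Taking $C_1$ large enough, we have
\begin{equation}\label{eq:h}
|\nabla h|\le1,\qquad-\LL h\ge1+\frac\phi2-\frac CR\ge\omega:=1+\frac1R\qquad\text{on }\overline D\setminus Z .
\end{equation}

We claim that $\partial_nh\ge0$ on $\partial D\setminus Z$. On the face $\{V=L\}$ this holds because $\nabla V\cdot\nabla\ell_j>0$. Consider the face $\{x_l=0\}$. For $j\ne l$, the vector $\nabla\ell_j$ lies in the span of $e_j$ and $X$, so it is tangent to the face. For $j=l$ we have $s_l\le0$, hence $\ell_l\le\phi|X|$. By (\ref{eq:Geom}) and $|X|>10kR$, this is less than $\max_j\ell_j-2R$, so $\partial_lM=0$. The claim follows.

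Finally, (\ref{eq:Geom}), (\ref{eq:Y}) and $|Y_j|\le L$ give
\begin{equation}\label{eq:hBounds}
h\ge V-CR\ \text{ on }Z,\qquad h\le\max_js_j+CR\ \text{ on }\overline D .
\end{equation}

\medskip
\textbf{Step 2: the barriers.} Let
\[
U_0(s)=\begin{cases}\omega^{-2}e^{\omega s}&\text{if }s\le0,\\ \omega^{-2}+s/\omega&\text{if }s\ge0,\end{cases}\qquad U(s)=U_0(s)+R^{-1}e^{s/k},\qquad W_\rho=U(h-\rho).
\]
The function $U$ is increasing, convex and $C^{1,1}_{\mathrm{loc}}$, and $\omega U'-U''\ge\chi_{\{s>0\}}$. By (\ref{eq:h}) and the sign of $\partial_nh$,
\begin{equation}\label{eq:Super}
-\LL W_\rho\ge\chi_{\{h>\rho\}}\quad\text{weakly on }\overline D\setminus Z .
\end{equation}
By Lemma \ref{lem:Level},
\begin{equation}\label{eq:U0}
U(0)\le1-\frac1{2R}<\kappa .
\end{equation}
By Lemma \ref{lem:Apriori} and (\ref{eq:hBounds}), there is a $C_2$ such that $v<R^{-1}e^{(h-\rho)/k}<W_\rho$ on $Z$ whenever $\rho\le\rho_*:=a-C_2R$.

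\medskip
\textbf{Step 3: sliding.} We have $v<W_\rho$ on $\overline D$ when $\rho$ is very negative. Suppose this first fails at some $\rho\le\rho_*$. Then $W_\rho-v\ge0$ vanishes at a point $X_0\notin Z$.

If $h(X_0)>\rho$, then $-\LL W_\rho\ge1$ near $X_0$ by (\ref{eq:Super}). If $h(X_0)\le\rho$, then $v(X_0)<\kappa$ by (\ref{eq:U0}), so $\chi_A=0$ near $X_0$ by (\ref{eq:Level}). In both cases $-\LL(W_\rho-v)\ge\theta>0$ weakly near $X_0$. This contradicts (E3).

Therefore $v<W_{\rho_*}$ on $\overline D$. Since $U(-1)\le e^{-1}+1/R\le1/2$, the lemma follows from the second bound in (\ref{eq:hBounds}).
\end{proof}

From now on $a_1=a-C_0\sqrt a$.

\subsection*{Flows and the upper bound}
We bound the energy from above by writing the source as the divergence of a vector field. The field has three parts. The first carries the mass in a cap to the opposite face of $Q$. The second moves it from that face to a fixed measure $\nu$ concentrated near the vertex. The third spreads $\nu$ over $\mu_0$.

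In the next two lemmas it suffices to check each identity for smooth $u$ of bounded support, since such functions are dense in $H^1(Q,\mu_0)$. The pairing with $\sigma_j$ is continuous on this space by (\ref{eq:B}) below.

\begin{lemma}[Flow out of a cap]\label{lem:Flow}
Let $A_j\subset Q\cap\{s_j>a_1\}$ and $\theta_j=\mu_0(A_j)$. There is a vector field $F_j$ on $Q$ such that
\begin{equation}\label{eq:Flow}
\int_{A_j}u\,d\mu_0=\langle F_j,\nabla u\rangle+\theta_j\int u\,d\sigma_j\quad\text{for all }u\in H^1(Q,\mu_0),
\end{equation}
and
\[
\|F_j\|^2\le2\theta_j,\qquad|F_j|\le Ce^{s_j-a_1},\qquad F_j=c^{-1}\theta_je^{s_j}e_j\ \text{ where }s_j<a/2 .
\]
\end{lemma}

\begin{proof}
Work in the coordinates (\ref{eq:Cyl}). For $s\ge a_1$ let
\[
\Phi(s,y)=c\int_s^\infty\chi_{A_j}(r,y)e^{-r}dr,\qquad m(y)=\Phi(a_1,y).
\]
Then $0\le m\le e^{-a_1}$, $\int m\,d\pi=\theta_j$ and $0\le\Phi\le\min\{m,ce^{-s}\}$. Let $\mathrm{Var}=\int(m-\theta_j)^2d\pi$.

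We first construct a field $G(y)$ orthogonal to $e_j$ such that, for each fixed $s>0$,
\begin{equation}\label{eq:G}
\int G\cdot\nabla u\,d\pi=\int(m-\theta_j)u\,d\pi,\qquad\int|G|^2d\pi\le4k\,\mathrm{Var},\qquad|G|\le Ce^{-a_1}.
\end{equation}
Write $m-\theta_j=\sum_{l\ne j}m_l$ as a sum of martingale differences for the product measure $\pi$. The $m_l$ are orthogonal and bounded by $e^{-a_1}$, and $m_l$ has mean zero in the variable $x_l$. Put
\[
G_l(y)=\int_0^\infty m_l(\dots,x_l+r,\dots)\,e^{-(1+\eta)r}dr,\qquad G=\sum_{l\ne j}G_l\,(e_l+\eta e_j).
\]
Differentiation along $e_l+\eta e_j$ is differentiation in $x_l$ at fixed $s$, so integration by parts gives the identity in (\ref{eq:G}). A shift by $r$ increases the $L^2(\pi)$ norm by at most the factor $e^{(1+\eta)r/2}$. Hence $\|G_l\|_{L^2(\pi)}\le2\|m_l\|_{L^2(\pi)}$, and the two bounds follow.

Now let $\zeta(s)=\cos\big((a_1-s)/(2\sqrt k)\big)$ on the interval to the left of $a_1$ on which this cosine rises from $0$ to $1$. Let $\zeta=0$ below that interval and $\zeta=1$ above it. The interval has length $O(1)$, so it lies in $\{s>a/2\}$. Define
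\[
\Phi=\theta_j+\zeta(s)(m-\theta_j)\ \text{ for }s<a_1,\qquad F_j=c^{-1}e^s\big(\Phi\,e_j+\zeta'(s)\,G\big).
\]
Then $\langle F_j,\nabla u\rangle=\iint(\Phi\,\partial_su+\zeta'\,G\cdot\nabla u)\,ds\,d\pi$. Integrate the first term by parts in $s$. The terms containing $\zeta'$ cancel by (\ref{eq:G}), and what remains is (\ref{eq:Flow}). The pointwise statements are immediate.

For $s<a_1$ we have $\zeta^2+4k(\zeta')^2\le1$, and so
\[
\int\big(\Phi^2+(\zeta')^2|G|^2\big)d\pi\le\theta_j^2+\mathrm{Var}=\int m^2d\pi .
\]
Also $m\le ce^{-s}$ for these $s$. Therefore
\[
\|F_j\|^2\le\iint_{s\in\R}c^{-1}e^s\min\{m,ce^{-s}\}^2\,ds\,d\pi=2\int m\,d\pi=2\theta_j .\qedhere
\]
\end{proof}

Let $d\nu=2^ke^{-V}d\mu_0$, which is a probability measure on $Q$.

\begin{lemma}[Flows near the vertex]\label{lem:Vertex}
There are bounded vector fields $B_1,\dots,B_k$ and a function $T\in H^1(Q,\mu_0)$ such that for all $u\in H^1(Q,\mu_0)$,
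\begin{align}
\int u\,d\sigma_l-\int u\,d\nu&=\langle B_l,\nabla u\rangle,\label{eq:B}\\
\int u\,d\mu_0-\int u\,d\nu&=\langle\nabla T,\nabla u\rangle.\label{eq:T}
\end{align}
Moreover:
\begin{enumerate}
\item[(i)] $|B_l|\le Ce^{-\eta V}$, and $\int e^{s_j}|e_j\cdot B_l|\,d\mu_0$ is at most $1/\eta+C$ if $j\ne l$ and at most $C$ if $j=l$;
\item[(ii)] $\|\nabla T\|\le C$, $\big|\int T\,d\sigma_j\big|\le C$, and $T\ge s_j-C$ on $Q$, for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q(x)=(1+\eta)e^{-\eta x}$ and $r(x)=2e^{-x}$. Both are probability densities with respect to $e^{-x}dx$ on $(0,\infty)$. In one variable,
\begin{align*}
u(0)-\int u\,r\,e^{-x}dx&=-\int u'\,e^{-x}\,e^{-x}dx,\\
\int u\,(q-r)\,e^{-x}dx&=\int u'\,(e^{-\eta x}-e^{-x})\,e^{-x}dx .
\end{align*}
Pass from $\sigma_l$ to $\nu$ by changing one factor at a time, starting with the factor in $x_l$. This gives (\ref{eq:B}) with $B_l=\sum_iB_{li}e_i$, where
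\[
B_{ll}=-e^{-x_l}\prod_{n\ne l}q(x_n),\qquad B_{li}=(e^{-\eta x_i}-e^{-x_i})\,r(x_l)\prod_{n\ne i,l}p_{in}(x_n)\quad(i\ne l),
\]
and each $p_{in}$ is $q$ or $r$. The pointwise bound follows.

Since $s_j\le x_j$, the integral $\int e^{s_j}|B_{li}|\,d\mu_0$ is always at most $C/\eta$. It is at most $C$ when $j=l$, and at most $1/\eta$ when $i=j\ne l$. As $e_i\cdot e_j=-\eta$ for $i\ne j$, part (i) follows.

(ii) A product of exponential distributions satisfies a Poincar\'e inequality with constant $4$ in the coordinates $x$ (see, for example, \cite{BH}). So (\ref{eq:T}) has a solution with $\int T\,d\nu=0$ and $\|T\|+\|\nabla T\|\le C$. Then (\ref{eq:B}) bounds $\int T\,d\sigma_j$.

For $\varphi\ge0$, integration by parts in $x_j$ gives $\langle\nabla s_j,\nabla\varphi\rangle\le\int\varphi\,d\mu_0$. Thus $w=s_j-T$ satisfies $-\LL_0w\le2^ke^{-V}$ weakly on $\overline Q$. By (E1), $w\le C$ where $|X|\le k$. On $\{|X|\ge k\}$, the function $e^{-|X|/2}$ has zero normal derivative on $\partial Q$ and satisfies
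\[
\LL_0e^{-|X|/2}=e^{-|X|/2}\Big(\frac14+\frac{V-(k-1)}{2|X|}\Big)\ge\frac14e^{-V}.
\]
Hence $w+2^{k+2}e^{-|X|/2}$ is a weak subsolution there, and it is at most some $C'$ on $\{|X|=k\}$. Testing with the positive part of $w+2^{k+2}e^{-|X|/2}-C'$ shows that $w\le C'$ on $\{|X|\ge k\}$.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:Upper}
Let $\chi_A$ be a maximizer, $A_j=A\cap\{s_j>a_1\}$ and $\theta_j=\mu_0(A_j)$. Then $\sum_j\theta_j=\theta+O(\theta^3)$ and
\[
\En_*\le2\theta-2a\theta^2+\frac1\eta\sum_{j\ne l}\theta_j\theta_l+C\theta^2 .
\]
\end{lemma}

\begin{proof}
By (\ref{eq:Level}) and Lemmas \ref{lem:Level} and \ref{lem:Local}, the sets $A_j$ cover $A$ up to a null set. They are disjoint by (\ref{eq:Sep}). So $\theta':=\sum_j\theta_j=\theta+O(\theta^3)$ by (\ref{eq:Trunc}).

We first move the problem to $Q$. Recall that $|v|\le Ca$, so $\int|\nabla v|^2d\mu\le Ca\theta$. Testing (\ref{eq:Pot}) with $v\min\{1,(V-L+2)_+\}^2$ and using (\ref{eq:Trunc}) gives $\int_{\{V>L-1\}}|\nabla v|^2d\mu=o(\theta^2)$. Let $u=v\min\{1,L-V\}$ on $D$, extended by zero to $Q$. Then (\ref{eq:En}) and (\ref{eq:Trunc}) give
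\[
\En_*=2\int_Au\,d\mu_0-2\theta'\int u\,d\mu_0-\|\nabla u\|^2+o(\theta^2).
\]
By (\ref{eq:Flow}), (\ref{eq:B}) and (\ref{eq:T}), the first two terms equal $2\langle F,\nabla u\rangle$, where
\[
F=\sum_jF_j+\sum_l\theta_lB_l-\theta'\nabla T .
\]
Hence $\En_*\le\|F\|^2+o(\theta^2)$. The last two parts of $F$ have norm $O(\theta)$, so
\begin{equation}\label{eq:Expand}
\En_*\le\sum_j\|F_j\|^2+\sum_{j\ne l}\langle F_j,F_l\rangle+2\sum_{j,l}\theta_l\langle F_j,B_l\rangle-2\theta'\sum_j\langle F_j,\nabla T\rangle+C\theta^2 .
\end{equation}

The first sum is at most $2\theta'$. For the next two, split $Q$ along $V=a/2$. By the pointwise bounds on $F_j$ and $B_l$, together with (\ref{eq:Geom}) and (\ref{eq:Ints}), the region $\{V>a/2\}$ contributes at most
\[
Ce^{-2a_1}\int_{\{V>a/2\}}e^{-\eta V}dx\le C\theta^2\exp\big(2C_0a^{1/2}-a^{3/4}/3\big)=o(\theta^2).
\]
On $\{V<a/2\}$ we have $F_j=c^{-1}\theta_je^{s_j}e_j$. So (\ref{eq:Ints}) and Lemma \ref{lem:Vertex}(i) give
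\[
\sum_{j\ne l}\langle F_j,F_l\rangle\le-\frac1\eta\sum_{j\ne l}\theta_j\theta_l+C\theta^2,\qquad 2\sum_{j,l}\theta_l\langle F_j,B_l\rangle\le\frac2\eta\sum_{j\ne l}\theta_j\theta_l+C\theta^2 .
\]

For the last sum, apply (\ref{eq:Flow}) to $T$ and use Lemma \ref{lem:Vertex}(ii):
\[
\langle F_j,\nabla T\rangle\ge\int_{A_j}s_j\,d\mu_0-C\theta_j .
\]
Here we need $A_j$ to lie at depth $a-O(1)$ on average. The bound $s_j>a_1$ alone does not give this, since $A_j$ could have a large part between depths $a_1$ and $a$. We therefore keep the unused part of the estimate for $\|F_j\|^2$. In the notation of Lemma \ref{lem:Flow}, put $\Psi=\min\{m,ce^{-s}\}$, and let $\Phi$ be defined by its integral formula for all $s\ge 0$. That proof shows
\begin{equation}\label{eq:Deficit}
\|F_j\|^2\le2\theta_j-\iint_{s>a_1}c^{-1}e^s(\Psi^2-\Phi^2)\,ds\,d\pi .
\end{equation}
On the other hand, $\int_{A_j}s_j\,d\mu_0=\iint_{s>0}\Phi\,ds\,d\pi$ and $\int_0^\infty\Psi\,ds\ge m\log(1/m)$. Since $\Phi=\Psi$ for $0<s\le a_1$,
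\[
\int_{A_j}s_j\,d\mu_0\ge\int m\log(1/m)\,d\pi-\iint_{s>a_1}(\Psi-\Phi)\,ds\,d\pi .
\]
We estimate the two terms on the right in turn.

\emph{The second term.} Let $\delta_j=\iint_{s>a_1}c^{-1}e^s(\Psi^2-\Phi^2)\,ds\,d\pi$. As $0\le\Phi\le\Psi$, the Cauchy--Schwarz inequality gives
\[
2\theta'\iint_{s>a_1}(\Psi-\Phi)\,ds\,d\pi\le2\theta'\delta_j^{1/2}e^{-a_1/2}\le\delta_j+o(\theta^2),
\]
and the term $\delta_j$ is absorbed by (\ref{eq:Deficit}).

\emph{The first term.} Concavity of the logarithm gives $m\log(1/m)\ge am-m(m-\theta)/\theta$. Hence
\[
\int m\log(1/m)\,d\pi\ge a\theta_j-C\theta-\mathrm{Var}/\theta ,
\]
which costs at most $3\,\mathrm{Var}$ in (\ref{eq:Expand}). This too is absorbed by a part of the estimate for $\|F_j\|^2$ that we have not used. For $a/4<s<a/2$ we have $\zeta=\zeta'=0$, so the integrand there is $c^{-1}e^s\theta_j^2$ rather than $c^{-1}e^s(\theta_j^2+\mathrm{Var})$. This lowers the right side of (\ref{eq:Deficit}) by at least $(e^{a/2}-e^{a/4})\mathrm{Var}\ge3\,\mathrm{Var}$.

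Together these estimates give
\[
\|F_j\|^2-2\theta'\langle F_j,\nabla T\rangle\le2\theta_j-2a\theta'\theta_j+C\theta^2 .
\]
Summing over $j$ and inserting the result in (\ref{eq:Expand}) proves the lemma.
\end{proof}

\section{\bf Proofs of Main Results}\label{sec:Proofs}

\subsection*{Proof of Theorem \ref{thm:Limit}: Maximizers of the limiting problem}
Part (i) follows from (\ref{eq:Level}) and Lemmas \ref{lem:Level} and \ref{lem:Local}. With the notation of Lemma \ref{lem:Upper},
\[
\sum_{j\ne l}\theta_j\theta_l=\Big(1-\frac1k\Big)\theta'^{\,2}-\sum_j\Big(\theta_j-\frac{\theta'}k\Big)^2 .
\]
Comparing Lemmas \ref{lem:Lower} and \ref{lem:Upper} gives part (iii) and the bound $\sum_j(\theta_j-\theta'/k)^2\le C\eta\theta^2$. By (\ref{eq:Trunc}), this proves part (ii). \qed

\subsection*{Proof of Theorem \ref{thm:Main}: Fragmentation in convex domains}
Choose $\theta_0$ so that Theorem \ref{thm:Limit} applies and the error in its part (ii) is less than $\gamma\theta/2$. Fix $\beta$ and $d$, and let $N=d-k$. For an open convex set $K'\subset K$ and $0<\epsilon\le1$, put
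\[
\Omega=\{(X,\epsilon z):(X,z)\in K'\},\qquad\Omega_j=\Omega\cap\{s_j>a_1-1\}.
\]
The $\Omega_j$ have disjoint closures by (\ref{eq:Sep}). We show that (i) and (ii) hold whenever $\epsilon$, $\tau=\delta_\beta-\delta$, and the Hausdorff distance from $K'$ to $K$ are all small enough. This suffices, because $K'$ can be $K$ itself or a smooth strictly convex body.

Take any sequences $K_n\to K$, $\epsilon_n\to0$ and $\tau_n\searrow0$, with optimal sets $E_n$. It is enough to prove that (i) and (ii) hold for large $n$ along a subsequence. Rescale $z$ so that the domain is $K_n$. Let $P_n$ be normalized volume on $K_n$, and let
\[
\mathfrak a_n(u,\varphi)=\int\big(\nabla_Xu\cdot\nabla_X\varphi+\epsilon_n^{-2}\nabla_zu\cdot\nabla_z\varphi\big)\,dP_n .
\]
The form $\mathfrak a_n$ dominates the ordinary Dirichlet form. The convex sets $K_n$ are uniformly Lipschitz, so their extension, Poincar\'e and Sobolev constants are bounded independently of $n$.

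Let $A_n=A(E_n)$ and $\Lambda_n=(1+\beta)\lambda(E_n)$. Let $\varsigma=1$ if $\beta<1$ and $\varsigma=-1$ if $\beta>1$. Then
\[
m_{E_n}=\varsigma(1+\beta)(\chi_{A_n}-\theta),\qquad P_n(A_n)=\theta-\varsigma\tau_n .
\]

\medskip
\textbf{Step 1: the eigenvalue is small.} Let $\chi_{A_*}$ be a maximizer of the limiting problem, with potential $v_*$. Alter $\{(X,z)\in K_n:X\in A_*\}$ on a set of measure $o(1)$ so that it has measure $\theta-\varsigma\tau_n$. Use this set in place of $A_n$, with the trial function $1+\varsigma\tau_nv_*/\En_*$. The numerator of the Rayleigh quotient is $\tau_n^2(1+o(1))/\En_*$. The denominator, divided by $1+\beta$, is $-\tau_n+2\tau_n(1+o(1))$. By optimality,
\begin{equation}\label{eq:Lam}
\Lambda_n\le(1+o(1))\,\tau_n/\En_* .
\end{equation}

\medskip
\textbf{Step 2: convergence to a maximizer.} Normalize the eigenfunction $u_n$ to have mean $1$, and write $u_n=1+\varsigma\Lambda_nw_n$. Then $w_n$ has mean zero and
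\begin{equation}\label{eq:wn}
\mathfrak a_n(w_n,\varphi)=\int(\chi_{A_n}-\theta)(1+\varsigma\Lambda_nw_n)\varphi\,dP_n\quad\text{for all }\varphi\in H^1(K_n).
\end{equation}
Taking $\varphi=w_n$ and using $\Lambda_n\to0$ shows that $\mathfrak a_n(w_n,w_n)$ is bounded. Taking $\varphi=1$ gives
\begin{equation}\label{eq:Ratio}
\int(\chi_{A_n}-\theta)w_n\,dP_n=\tau_n/\Lambda_n .
\end{equation}

Extend $w_n$ to $K$ with bounded $H^1$ norm, and pass to a subsequence. Then $w_n$ converges weakly in $H^1(K)$ and strongly in $L^2(K)$. The limit $v$ does not depend on $z$, because $\epsilon_n\to0$. Also $\chi_{A_n}$ converges weak* to a function whose average $f(X)$ over the fibers of $K$ is admissible.

Testing (\ref{eq:wn}) with functions of $X$ shows that $v$ is the potential of $f$. By (\ref{eq:Ratio}) and (\ref{eq:Lam}),
\[
\En(f)=\lim_{n\to\infty}\tau_n/\Lambda_n\ge\En_* .
\]
So $f=\chi_A$ is a maximizer. The weak* limit takes values in $[0,1]$ and has fiber averages $0$ or $1$, so it equals $\chi_A(X)$. Hence $\chi_{A_n}\to\chi_A$ in $L^1(K)$. Conclusion (ii) now follows for large $n$ from Theorem \ref{thm:Limit} and (\ref{eq:Sep}).

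\medskip
\textbf{Step 3: no bridges survive.} Let $S=\{\max_js_j\le a_1\}$ and $S'=\{\max_js_j\le a_1-1\}$. Since $v\le1/2$ on $S$, we have $(w_n-0.55)_+\to0$ in $L^2(S\cap K_n)$.

We apply De Giorgi's iteration to (\ref{eq:wn}). Take levels $t_i$ increasing geometrically from $0.55$ to $0.6$, and sets $S_i=\{\max_js_j\le a_1-1+2^{-i}\}$. Put
\[
I_i=\int_{S_i}(w_n-t_i)_+^2\,dP_n .
\]
The cutoff functions depend only on $X$, so $\epsilon_n$ does not enter the Caccioppoli inequality. The source in (\ref{eq:wn}) is bounded by $1+|w_n|$. The Sobolev and Chebyshev inequalities then give $I_{i+1}\le C_3^{\,i+1}I_i^{1+2/d}$, with $C_3$ independent of $n$. Since $I_0\to0$ as $n\to\infty$, we conclude that
\begin{equation}\label{eq:Sup}
w_n\le0.6\quad\text{on }S'\cap K_n\ \text{ for large }n.
\end{equation}

By Theorem \ref{thm:Exist}, $A_n$ is a superlevel set of $w_n$ up to a null set, say at level $\kappa_n$. The function $v$ is continuous and takes values both at most $1/2$ and at least $3/4$. So $\{0.7<v<3/4\}$ has positive measure. This set is disjoint from $A$ up to a null set, and hence $\mu(\{v>0.7\})>\theta$.

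It follows that $P_n(\{w_n>0.65\})>P_n(A_n)$ for large $n$, which forces $\kappa_n\ge0.65$. By (\ref{eq:Sup}), $A_n$ does not meet $S'$, up to a null set. This is conclusion (i). \qed

\end{document}
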